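\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\zz{\mathbb Z}
\def\rr{\mathbb R}
\def\hh{\mathbb H}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\De{\Delta}
\def\ka{\kappa}
\def\la{\lambda}
\def\si{\sigma}
\def\om{\omega}
\def\ve{\varepsilon}
\def\CS{\mathcal S}
\def\CE{\mathcal E}
\def\CX{\mathcal X}
\def\<{\langle}
\def\>{\rangle}
\def\bP{\mathbf P}
\def\bM{\mathbf M}
\def\eE{\mathbf E}
\def\one{\mathbf 1}
\def\rQ{\mathrm Q}
\def\fp{\mathrm{fp}}

\begin{document}

\title[Shape of permutations avoiding a long pattern]
{The shape of random permutations avoiding a long non-monotone pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miner and Pak found the asymptotic probability that a random
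\textbf{132}-avoiding permutation has a given entry. We solve this problem for
all non-monotone patterns $J_a\oplus I_b\oplus J_c$, of any length, where $I$ is
increasing and $J$ is decreasing. These include \textbf{1243}, \textbf{1432}
and \textbf{2143}. Near the anti-diagonal we obtain a two-term expansion which
locates the phase transitions. Away from it, the probability is either
exponentially small or of order $n^{-3/2}$, with a constant determined by a last
passage functional of the Dyson bridge. Our formulas remain valid on approach to
the sides and the corners of the square.
\end{abstract}

\maketitle

\section*{Introduction}

Two patterns may be avoided by exactly the same number of permutations, while the
typical permutations avoiding them look quite different. For length three this
was shown by Miner and Pak~\cite{MP}, who studied the probability that $\si(j)=k$
for a uniform $\si$ in $\CS_n(123)$ or $\CS_n(132)$. The second case is the more
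intricate. The probability is exponentially small on one side of the
anti-diagonal and has order $n^{-3/2}$ on the other. In between it passes through
several phases, with transitions at distances $n^{3/8}$ and~$n^{1/2}$. In
\cite[\S9.2]{MP} they ask what happens for patterns of length four, in particular
for equinumerous patterns which are not related by symmetry.

In this paper we extend their theorems on \textbf{132} to all non-monotone
patterns of the form
\[
\tau\,=\,J_a\oplus I_b\oplus J_c\,,
\]
a direct sum of a decreasing, an increasing and a decreasing permutation. By a
theorem of Backelin, West and Xin~\cite{BWX}, all such patterns of a given length
are equinumerous. For length at least four, the probabilities in question were,
to our knowledge, understood only on the exponential scale \cite{AM,MaP2} and at
the level of permutons~\cite{HS}. In particular, their order of magnitude was
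unknown in the whole region where they are not exponentially small
(see Subsection~\ref{ss:hist}).

We determine the exact asymptotics in this region. The exponent $3/2$ turns out
to be common to the whole family. The exponent $3/8$ is the first member of the
sequence $\frac12-\frac1{4(d^2-2)}$, and the corresponding transition occurs for
only one pattern of each length $d+1$, up to symmetry. The distance from $(j,k)$
to the boundary of the square must tend to infinity, but may do so arbitrarily
slowly.

Section~\ref{s:big} is an informal overview. The notation is fixed in
Section~\ref{s:def} and the theorems are stated in Section~\ref{s:main}.
Sections~\ref{s:br} and~\ref{s:words} contain the combinatorial part of the
proofs, and Sections~\ref{s:rand}--\ref{s:far} the analytic part.
Section~\ref{s:fp} gives an application to fixed points. Earlier work and open
problems are discussed in Section~\ref{s:fin}.

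\section{The big picture}\label{s:big}

\subsection{The setup}
Plot a $\tau$-avoiding permutation as the set of points $(j,\si(j))$. Most points
lie next to one of $b+1$ lattice paths, which run within distance $O(\sqrt n)$ of
the anti-diagonal. As in~\cite{MP}, we call this strip the \emph{wall}. The steps
of the uppermost path carry labeled brackets, and each point above the path
corresponds to a matched pair of brackets. If the two brackets are $\ell$ steps
apart, the point is at distance about $\ell$ from the path. The lowest path plays
the same role for the points below it.

We show that the distance $\ell$ has probability of order~$\ell^{-3/2}$. For
\textbf{132} there is one kind of bracket, and this is Stirling's formula for the
Catalan numbers. In general there are $c-1$ interacting kinds, and we have no
formula to start from. We use a variational description of the matching instead.
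It shows that a given pair is matched only on an antichain of words, which gives
an upper bound of the right order. It also yields a coupling which shows that the
probability varies slowly with~$\ell$. The constant can then be read off from a
Brownian limit.

\subsection{Examples}
The table lists the order of $\bP(\si(j)=k)$ at $(j,k)\approx(xn,yn)$, where
$0<x,y<1$.
\[
\begin{array}{c|c|c|c|c}
\tau&(a,b,c)&x+y<1&j+k=n+1&x+y>1\\ \hline
\mathbf{132}&(1,0,2)&e^{-\Theta(n)}&n^{-3/4}&n^{-3/2}\\
\mathbf{1432}&(1,0,3)&e^{-\Theta(n)}&n^{-3/4}&n^{-3/2}\\
\mathbf{1243}&(1,1,2)&e^{-\Theta(n)}&n^{-1/2}&n^{-3/2}\\
\mathbf{2143}&(2,0,2)&n^{-3/2}&n^{-1/2}&n^{-3/2}
\end{array}
\]
In the last column, \textbf{1243} and \textbf{2143} even have the same constant.
For \textbf{1432}, the transition at $n^{3/8}$ moves to~$n^{13/28}$.

\subsection{Applications}
Summing along the anti-diagonal counts fixed points for the reversed pattern. For
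example, a random \textbf{2341}-avoiding permutation has $\Theta(n^{1/4})$ fixed
points on average, while for \textbf{3412} the average is asymptotic to
$\frac{15}{16}\sqrt{\pi n/2}$.

\section{Definitions and basic observations}\label{s:def}

\subsection{Asymptotics}
The pattern is fixed, and positive constants $C,\ve$ may depend on it and change
from line to line. We write $f\asymp g$ for $f=\Theta(g)$. For a vector $x$, let
$\Sigma(x)$ be the sum of its coordinates. Let
$\hh=\{x\in\rr^d:\Sigma(x)=0\}$, and let $\|x\|$ be the Euclidean norm of the
projection of $x\in\rr^d$ to~$\hh$. Put $\<x\>=1+\|x\|$ for vectors and
$\<x\>=1+|x|$ for numbers. We often use $\<x+y\>^{-1}\le\<x\>^{-1}\<y\>$. The
letter $A$ denotes an exponent which may be taken arbitrarily large. The exponent
$A'$ and the implied constants may then depend on~$A$.

\subsection{Patterns}
Let $I_s=12\ldots s$ and $J_s=s\ldots21$. The direct sum $\pi\oplus\pi'$ places
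$\pi'$ to the northeast of~$\pi$. Throughout,
\[
\tau=J_a\oplus I_b\oplus J_c\,,\qquad a,c\ge1,\quad b\ge0,\quad (a,c)\ne(1,1),
\qquad d=a+b+c-1.
\]
Let $\CS_n(\tau)$ be the set of permutations of length $n$ avoiding~$\tau$, and
let $\rQ_n(j,k)$ be the probability that $\si(j)=k$ for a uniform
$\si\in\CS_n(\tau)$. We number rows from the top, so the point $(j,k)$ is in
column $j$ and row $i=n+1-k$. Put $T_t=t(n-t)/n$ and
\[
h=j-i=j+k-n-1,\qquad N=\min\{j,\,k,\,n+1-j,\,n+1-k\},\qquad T=T_j\,.
\]
Since $\tau$ is an involution, $\rQ_n(j,k)=\rQ_n(k,j)$. A half-turn of the square
exchanges $a$ with $c$, and $h$ with~$-h$.

\subsection{Limit objects}\label{ss:lim}
The \emph{gaps} of a vector $x$ are $g_r(x)=x_r-x_{r+1}$, and $x$ is
\emph{dominant} if they are all nonnegative. Let $\De(x)=\prod_{q<r}(x_q-x_r)$.
Let $X$ be a random dominant vector in $\hh$ with density proportional to
$\De(x)^2e^{-\|x\|^2/2}$. This is the spectrum of a traceless GUE matrix. Denote
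by $f_p$ the density of its $p$-th smallest coordinate~$X_{d+1-p}$. The function
$f_p$ is Lipschitz, and both $f_p(z)$ and $f_p'(z)$ are $O(e^{-\ve z^2})$.

The \emph{traceless Dyson bridge} $\Lambda(t)$, $0\le t\le1$, is the ordered
spectrum of a standard Brownian bridge in the space of traceless Hermitian
$d\times d$ matrices. We use the following standard description of its law on
$[x,y]\subset(0,1)$ (cf.~\cite{Gra}). Start a standard Brownian motion $B$ in
$\hh$ at time $x$ from the Lebesgue measure, keep the paths which stay dominant,
and give them weight proportional to
\[
\De(B(x))\,\De(B(y))\,
\exp\Bigl[-\frac{\|B(x)\|^2}{2x}-\frac{\|B(y)\|^2}{2(1-y)}\Bigr].
\]

An \emph{array} in $[s,t]$ is a family of times $u_{r,q}\in[s,t]$, where
$1\le q\le r\le m$, such that $u_{r+1,q}\le u_{r,q}\le u_{r+1,q+1}$. For a path
$\ga$ define
\[
\Phi_m(\ga;s,t)\,=\,\min\sum_{1\le q\le r\le m}g_r\bigl(\ga(u_{r,q})\bigr),
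\]
where the minimum is over all arrays in $[s,t]$. Thus $\Phi_1$ is the minimum of
the first gap. The functional $\Phi_m$ is Lipschitz in the uniform norm. For a
standard Brownian motion $B$ in $\hh$ started at~$0$, put
\[
w_m\,=\,-\frac{1}{\sqrt{8d}}\,\eE\,\Phi_m(B;0,1).
\]
Then $w_0=0$, $w_1=1/\sqrt{2\pi d}$, and $w_m>0$ for all $1\le m<d$.

\section{Main results}\label{s:main}

\subsection{Shape near the anti-diagonal}
Define
\begin{align*}
F(z)&=\frac1d\Bigl[(a-1)f_a(z)+\sum_{p=a}^{a+b}f_p(z)+(c-1)f_{a+b}(z)\Bigr],\\
G(z)&=w_{c-1}\int_0^\infty\frac{f_{a+b}(z-u)-f_{a+b}(z)}{u^{3/2}}\,du
\,+\,w_{a-1}\int_0^\infty\frac{f_a(z+u)-f_a(z)}{u^{3/2}}\,du .
\end{align*}

\begin{thm}\label{t:wall}
Suppose $N\to\infty$ and $h=o(N)$. Let $\theta=\sqrt{2dT}$ and $z=h/\theta$. Then
\[
\rQ_n(j,k)\,=\,\frac{F(z)}{\theta}\,+\,\frac{G(z)}{\theta^{3/2}}
\,+\,o\bigl((\theta+|h|)^{-3/2}\bigr).
\]
\end{thm}

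The phases arise from the competition between the two terms. By symmetry, it is
enough to list them for $c\ge2$.

\begin{cor}\label{c:phase}
Let $c\ge2$, $j/n\to x\in(0,1)$ and $h\sim tn^\al$, where $t\ne0$ and
$0\le\al<1$.
\begin{enumerate}
\item If $\al>\frac12$ and $t>0$, then $\rQ_n(j,k)\sim w_{c-1}\,h^{-3/2}$.
\item If $\al\le\frac12$ and $\tau\ne1\oplus J_d$, then
$\rQ_n(j,k)\asymp n^{-1/2}$.
\item If $\al\le\frac12$ and $\tau=1\oplus J_d$, put
$\al_d=\frac12-\frac1{4(d^2-2)}$. Then
\[
\rQ_n(j,k)\,\asymp\,\begin{cases}
n^{-3/4}&\text{if \ $t>0$ or $\al\le\al_d$},\\
n^{-1/2-(d^2-2)(1/2-\al)}&\text{if \ $t<0$ and $\al\ge\al_d$}.
\end{cases}
\]
\end{enumerate}
\end{cor}

\subsection{Shape away from the anti-diagonal}
Each side of the wall is governed by the corresponding end of the pattern. Up to
a half-turn, there are two cases.

\begin{thm}\label{t:far}
Let $c\ge2$. There is a unique continuous function $v$ on $\{0<x<y<1\}$ such that
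\begin{equation}\label{e:v}
\int_0^x\!\!\int_y^1v(s,t)\,dt\,ds\,=\,\sqrt{2/d}\ \,\eE\,\Phi_{c-1}(\Lambda;x,y).
\end{equation}
It satisfies $v(x,y)\asymp\bigl[(y-x)(1-y+x)\bigr]^{-3/2}$ on the whole triangle.
If $N\to\infty$ and $h/\sqrt{N\log N}\to+\infty$, then
\[
\rQ_n(j,k)\,\sim\,n^{-3/2}\,v\Bigl(\frac{n+1-k}{n},\,\frac jn\Bigr).
\]
\end{thm}

Note that $v$ depends only on $c$ and the length of the pattern.

\begin{thm}\label{t:exp}
Let $a=1$. There are $C,\ve>0$ such that, for all $n,j,k$ with $h<0$,
\[
\rQ_n(j,k)\,\le\,C\exp\Bigl[-\frac{\ve h^2}{N+|h|}\Bigr].
\]
\end{thm}

When $a,c\ge2$, as for \textbf{2143}, Theorems~\ref{t:wall} and~\ref{t:far} give
an asymptotic equivalent of $\rQ_n(j,k)$ along every sequence with $N\to\infty$.
When $a=1$, they do so as long as $h/\sqrt N$ is bounded below, and
Theorem~\ref{t:exp} applies to the rest. The case $(a,b,c)=(1,0,2)$ is that of
\cite[Theorems 3.4--3.6]{MP} (see Subsection~\ref{ss:132}).

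\section{Combinatorics of bracket words}\label{s:br}

\subsection{The matching}\label{ss:moves}
A \emph{bracket word of rank $m$} is a word in \emph{openers} $1,\ldots,m$ and
\emph{closers} $\bar1,\ldots,\bar m$. To an adjacent pair $r\,\bar s$ we may apply
the following \emph{move}.
\begin{itemize}
\item If $r\ne s$, the two letters trade places.
\item If $r=s>1$, they trade places and both labels drop by one.
\item If $r=s=1$, they are deleted, and we say that they are \emph{matched}, or
form an \emph{arc}.
\end{itemize}
Moves are applied until all closers precede all openers. Two available moves
involve different letters, so the resulting matching does not depend on their
order. By doing the moves inside a factor first, we see that the arcs within a
factor depend only on that factor. The rules are unchanged if we reverse the word
and exchange openers with closers.

A word of length $L$ defines a path $\la(0),\ldots,\la(L)$ in $\zz^m$, with an
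arbitrary starting point, in which $r$ adds $e_r$ and $\bar r$ subtracts~$e_r$. We
put $\la_{m+1}=0$ and write $\Phi(s,t)=\Phi_m(\la;s,t)$, where all times are
integers.

\begin{lem}\label{l:min}
A bracket word has $\Sigma(\la(L))-\Phi(0,L)$ unmatched openers and
$\Sigma(\la(0))-\Phi(0,L)$ unmatched closers. For $s\le s'\le t\le t'$, the number
of arcs from positions in $(s,s']$ to positions in $(t,t']$ is
\begin{equation}\label{e:mixed}
\Phi(s',t)-\Phi(s,t)-\Phi(s',t')+\Phi(s,t').
\end{equation}
\end{lem}

\begin{proof}
The first claim implies the second by counting letters, and the third by
inclusion--exclusion over factors.

Let $\CX$ be the set of $x\in\zz^m$ with $\nabla_rx:=x_r-x_{r-1}\in\{0,1\}$ for
all~$r$, where $x_0=0$. It is closed under coordinatewise maximum $\vee$ and
minimum~$\wedge$. A \emph{chain} assigns entries $x(1)\le\ldots\le x(L)$ from
$\CX$ to the letters. An opener $r$ with entry $x$ gains $\nabla_rx$, and a closer
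$\bar r$ gains $-\nabla_rx$. The rule $x_r(t)=\#\{q:u_{r,q}<t\}$ is a bijection
from arrays to chains, and summation by parts gives
\[
\sum g_r\bigl(\la(u_{r,q})\bigr)\,=\,\Sigma(\la(L))-(\text{total gain}).
\]
So we must show that the maximal gain is the number of unmatched openers. This is
clear when all closers precede all openers. It remains to check that a move
preserves the maximal gain. Fix the entries of all other letters. The entries
$x\le y$ of the moving pair then range over an interval $[x^-,x^+]$ of~$\CX$.

The pair $1\,\bar1$ gains $x_1-y_1$, and the maximum of this is~$0$.

For $r>1$, the pair $r\,\bar r$ gains $(y_{r-1}-x_{r-1})-(y_r-x_r)$ before the
move, and $(y_{r-1}-x_{r-1})-(y_{r-2}-x_{r-2})$ after it. Both are at most~$1$.
One can go from $x^-$ to $x^+$ inside $\CX$ by raising one coordinate at a time.
Hence both maxima are $1$ if $x^-_{r-1}<x^+_{r-1}$, and $0$ otherwise.

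For $r\ne s$, we show that in either order nothing is lost by giving both letters
the same entry $x'\in[x,y]$. The order is then irrelevant.

For the order $r\,\bar s$, take $x'=x$ unless $\nabla_sx=1$ and $\nabla_sy=0$. In
that case $x_s\le y_s<s$, so there is a largest $q<s$ with $\nabla_qx=0$. Obtain
$x'$ by adding $1$ to $x_q,\ldots,x_{s-1}$. Then $\nabla_sx'=0$ and
$\nabla_rx'\ge\nabla_rx$. Also $x'\le y$, because $x'_{s-1}=x_s\le y_{s-1}$ and
$x'$ drops by one at each index from $s-1$ down to~$q$.

For the order $\bar s\,r$, take $x'=x$ unless $\nabla_rx=0$ and $\nabla_ry=1$. In
that case, obtain $x'$ by adding $1$ to every $x_q$ with $q\ge r$ and $x_q=x_r$.
Then $\nabla_rx'=1$ and $\nabla_sx'\le\nabla_sx$. Also $x'\le y$, because
$y_r>x_r$.
\end{proof}

In particular, the number of unmatched letters is at most a constant times the
diameter of the path.

\subsection{Breaking an arc}
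Let $\Upsilon$ be the word of openers $(1)(1\,2)\cdots(1\,2\ldots m)$.

\begin{lem}\label{l:anti}
Suppose that the first and the last letter of a bracket word are matched with
each other. If one or more copies of $\Upsilon$ are inserted between them, then
the first letter becomes unmatched.
\end{lem}

\begin{proof}
By telescoping, the factor $1\,2\ldots r$ gains at most $x_r$, where $x$ is its
last entry. Equality holds if all its entries are equal. We may therefore treat
$\Upsilon$ as a single letter with gain $\Sigma(x)$. In the old word, put dummy
letters with gain $0$ at the places of insertion.

Write the old word as $r\,\om\,\bar s$. Call a chain on $\om$ or $\om\bar s$
\emph{good} if its first entry has $x_r\ge1$. Equivalently, it can be preceded by
an entry with $\nabla_r=1$. By Lemma~\ref{l:min}, an initial opener $r$ is
unmatched if and only if the rest of the word has a good optimal chain.

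Let $\Gamma$ be the maximal gain of~$\om$. Let $\mathcal G$ and $\mathcal G'$ be
the old and the new gain of a chain on $\om\bar s$. The closer $\bar s$ is
unmatched in $\om\bar s$, so $\mathcal G\le\Gamma$. The opener $r$ is matched in
$r\om\bar s$, so $\mathcal G\le\Gamma-1$ on good chains. It is unmatched in
$r\om$, so $\om$ has a good optimal chain~$x$. Extend $x$ to $\om\bar s$ by
repeating its last entry. Then $\mathcal G(x)\ge\Gamma-1$.

Let $y$ maximize $\mathcal G'$. By linearity,
\[
\mathcal G'(x\vee y)-\mathcal G'(y)\,=\,\mathcal G'(x)-\mathcal G'(x\wedge y).
\]
Since $x\vee y$ is good, it suffices to show that the right side is nonnegative.
If $x\wedge y$ differs from $x$ at some inserted letter, then $x$ gains at least
one more from the insertions. This makes up for
$\mathcal G(x\wedge y)-\mathcal G(x)\le1$. Otherwise, replace the part of
$x\wedge y$ before an inserted letter by the corresponding part of~$x$. The result
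is a good chain, and its old gain has not decreased, since $x$ is optimal
for~$\om$. Thus $\mathcal G(x\wedge y)\le\Gamma-1\le\mathcal G(x)$, and the
insertions contribute equally to both.
\end{proof}

\section{Combinatorics of $\tau$-avoiding permutations}\label{s:words}

\subsection{Boards}
A \emph{board} is a set of cells of the $n\times n$ square which is closed under
moving south and west. Its \emph{border} is a lattice path from the northwest to
the southeast vertex of the square, with a south step for each row and an east
step for each column. A \emph{corner} is a minimal cell outside the board. Corners
occur where a row of the border is directly followed by a column.

A \emph{placement} is a set of cells, called points, with no two in the same row
or column. It \emph{avoids $\pi$ in a board} if no rectangle inside the board
contains an occurrence of~$\pi$. The same definition applies to the complement of
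a board. We need two known results.

\begin{thm}[\cite{BWX}]\label{t:bwx}
Fix a board and a set of rows and columns. The number of placements in the board
which occupy exactly these rows and columns and avoid $J_s\oplus I_t$ depends only
on $s+t$.
\end{thm}

\begin{thm}[Fomin's growth diagrams, see {\cite[\S2]{Kra}}]\label{t:growth}
Label each vertex of the border by the Robinson--Schensted shape of the points to
its southwest. This is a bijection from the placements in the board with given
occupied rows and columns, onto the sequences of partitions from $\varnothing$ to
$\varnothing$ in which occupied columns add a box, occupied rows remove a box, and
other steps change nothing. The number of parts of a label is the length of the
longest decreasing sequence to its southwest. If we write $r$ or $\bar r$ for a
box added to or removed from part~$r$, then the points are the arcs of the
resulting bracket word.
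\end{thm}

Here the moves of Subsection~\ref{ss:moves} are the backward local rules (B4)--(B6)
of~\cite{Kra}. We also use the forward rules (F4) and~(F5). Suppose that an empty
corner lies between the letters $\bar r$ and~$s$. If $r\ne s$, the shape at its
northeast vertex is the union of the two adjacent shapes. If $r=s$, it is obtained
from either of them by adding a box to part $r+1$.

For $a\le p\le a+b$, write $\tau=\tau'\oplus\tau''$ with $\tau'$ of length~$p$.
Let $B_p=B_p(\si)$ be the board of all cells whose closed southwest rectangle
contains no occurrence of~$\tau'$. A point of $\si$ is \emph{outer} for $B_p$ if
it is neither in $B_p$ nor at a corner.

\begin{lem}\label{l:class}
The points of $\si\in\CS_n(\tau)$ are partitioned into the following classes:
\begin{enumerate}
\item the points in $B_a$, if $a\ge2$;
\item all corners of $B_p$, for each $a<p\le a+b$, and also for $p=1$ if $a=1$;
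\item the outer points of $B_{a+b}$, if $c\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
By minimality, an occurrence of $\tau'$ in the rectangle of a corner uses both the
row and the column of that corner. Hence this row and this column contain no outer
points, and the corner is occupied exactly when $\tau'$ ends with its largest
entry. It follows that a point is outer if and only if there is an occurrence of
$\tau'$ strictly to its southwest. For $p<a+b$, the minimal outer points of $B_p$
are therefore the corners of $B_{p+1}$, and the others are the outer points
of~$B_{p+1}$. Finally, $B_1$ contains no points, and $B_{a+b}$ has no outer points
if $c=1$.
\end{proof}

\subsection{Words}
Fix $p$ as above and put $m=d-p$. A \emph{state} is a vector $\ga\in\zz^d$ with
$\ga_{m+1}=0$. We use letters $U_r$, $D_r$ for $r\ne m+1$, and one more
letter~$M$.
\begin{itemize}
\item The letter $U_r$ stands for a row, and adds $e_r$ to the state.
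\item The letter $D_r$ stands for a column, and subtracts~$e_r$.
\item The letter $M$ stands for a row followed by a column. If $p\ge2$, it adds
$e_{m+2}$ and then subtracts it. If $p=1$, it does nothing.
\end{itemize}
A \emph{word} is a sequence of letters in which no $U$ is directly followed by
a~$D$. It is \emph{admissible} from a given state if all states it visits,
including those inside an~$M$, are dominant. The change of $\Sigma(\ga)$ along a
word is the number of rows minus the number of columns. Let $\bP_n$ be the uniform
measure on admissible words from $0$ to $0$ with $n$ columns, and $\eE_n$ its
expectation.

A word gives two bracket words. In the \emph{upper reading} we go from left to
right, and replace $U_r$ by $r$ and $D_r$ by $\bar r$, for $r\le m$. In the
\emph{lower reading}, defined for $p\ge2$, we first expand $M$ to
$U_{m+2}D_{m+2}$. We then go from right to left, and replace $U_{d+1-r}$ by $r$
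and $D_{d+1-r}$ by $\bar r$, for $r\le p-1$. Other letters are ignored. The gaps
of the two bracket paths are $g_1,\ldots,g_m$ and $g_{d-1},\ldots,g_{m+1}$,
respectively. In both readings the openers are rows and the closers are columns.
We speak of \emph{upper} and \emph{lower arcs}.

\begin{lem}\label{l:model}
Let $\si\in\CS_n(\tau)$ be uniform. The border of $B_p$ is distributed as the
sequence of rows and columns of a word with law~$\bP_n$. If $p=a+b$, the outer
points are distributed as the upper arcs. If $p=a\ge2$, the points in $B_p$ are
distributed as the lower arcs.
\end{lem}

\begin{proof}
We first reduce to the pattern $J_p\oplus J_{m+1}$. A permutation contains $\tau$
if and only if $\tau''$ occurs strictly northeast of some corner of~$B_p$. By the
proof of Lemma~\ref{l:class}, this says that the outer points contain $\tau''$ in
the complement of~$B_p$.

Fix a board $B$ and a set $O$ of points outside $B$ and its corners. We have
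\[
\one[B_p(\si)=B]\,=\,\sum_Y(-1)^{|Y|}\,\one[\si\text{ avoids $\tau'$ in }B\cup Y],
\]
where $Y$ runs over the sets of corners. Sum this over all permutations whose set
of points outside $B$ and its corners is~$O$. Split each term according to the
occupied corners not in~$Y$. Every resulting count is of the kind in
Theorem~\ref{t:bwx}. Hence replacing $\tau'$ by $J_p$ preserves the joint law of
$B_p$ and the outer points.

Given $B_p$ and the points which are not outer, the outer points form an arbitrary
$\tau''$-avoiding placement in the complement of $B_p$, on the remaining rows and
columns. Apply Theorem~\ref{t:bwx} after a half-turn. It shows that replacing
$\tau''$ by $J_{m+1}$ preserves the joint law of $B_p$ and the points in it. Since
$\tau''=J_{m+1}$ for $p=a+b$, and $\tau'=J_p$ for $p=a$, the reduction is
complete.

Now let $\tau=J_p\oplus J_{m+1}$. At a vertex of the border, let $\la$ be the
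shape of the outer points to the northeast, and $\la^*$ the shape of the points to
the southwest. Record the state
\[
(\la_1,\ldots,\la_m,\,0,\,-\la^*_{p-1},\ldots,-\la^*_1).
\]
Apply Theorem~\ref{t:growth} to the board and, after a half-turn, to its
complement. This encodes the two placements by letters $U_r$ and $D_r$, with all
states dominant. It remains to express the condition that the rectangle of every
corner contains~$J_p$. For $p\ge2$, the forward rules show that this happens
exactly when the two letters at the corner are $U_{m+2}D_{m+2}$. For $p=1$, it
happens exactly when the corner is occupied. In both cases, write $M$ for the row
and the column of each corner. This gives a bijection onto admissible words with
the required properties.
\end{proof}

\subsection{Counting words}
For a dominant $\al\in\zz^d$, let $V_\al$ be the irreducible $GL_d$-module with
highest weight~$\al$. Its dimension is $\dim\al=\De(\al+\rho)/\De(\rho)$, where
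$\rho\in\hh$ has all gaps equal to~$1$. Let $V=\mathbb C^d$, and let
$W_{i,j}(\al,\be)$ be the multiplicity of $V_\be$ in
$V_\al\otimes V^{\otimes i}\otimes(V^*)^{\otimes j}$. If $\be$ is not dominant,
both this multiplicity and $\dim\be$ are taken to be zero.

\begin{lem}\label{l:count}
There are $W_{i,j}(\al,\be)$ admissible words from a state $\al$ to a state $\be$
with $i$ rows and $j$ columns. If $i\ge1$, then $W_{i-1,j}(\al,\be-e_{m+1})$ of
them do not end with a~$U$.
\end{lem}

\begin{proof}
We use operators on formal sums of dominant vectors, which discard non-dominant
results. Let $U$ and $D$ be the sums of the operators adding and subtracting
$e_r$, over $r\ne m+1$. Let $Y$ and $\bar Y$ add and subtract~$e_{m+1}$. By
Pieri's rule, $P=U+Y$ and $\bar P=D+\bar Y$ are tensoring with $V$ and $V^*$, so
they commute. Sorting terms by their effect on coordinate $m+1$, we get
$\bar YU=U\bar Y$ and $DU+\bar YY=UD+Y\bar Y$. Therefore
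\[
\bar PP\,=\,U\bar P+D(P-U)+Y\bar Y.
\]
Here $Y\bar Y$ keeps exactly those states at which $M$ is admissible.

Let $\mathbf w_{i,j}$ be the sum of the endpoints of the admissible words
from~$\al$ with $i$ rows and $j$ columns. Considering the last letter gives
\[
\mathbf w_{i,j}=U\mathbf w_{i-1,j}+D(\mathbf w_{i,j-1}-U\mathbf w_{i-1,j-1})
+Y\bar Y\,\mathbf w_{i-1,j-1}.
\]
Let $\Pi$ be the projection onto states. It commutes with $U$, $D$ and $Y\bar Y$,
so $\Pi P^i\bar P^j\al$ satisfies the same recurrence. The two agree when $ij=0$,
and hence always. The words not ending with a $U$ are counted by
$\mathbf w_{i,j}-U\mathbf w_{i-1,j}=\Pi YP^{i-1}\bar P^j\al$.
\end{proof}

\section{Analysis of random words}\label{s:rand}

\subsection{Steps and kernels}
Give a word with $i$ rows and $j$ columns the weight $d^{-i-j}$. A \emph{step} is
a word $D_r$ or $U_{r_1}\!\cdots U_{r_s}M$, where $s\ge0$. Each step has one
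column. Every word is uniquely a sequence of steps followed by a run of $U$'s.

The steps ending with $M$ have total weight $\sum_s(d-1)^sd^{-s-2}=1/d$, so the
weights of all steps sum to~$1$. Let $\bP$ and $\eE$ refer to independent steps
with this law. The length of a step has a geometric tail. Its displacement has
mean zero, and its coordinates $q,r\ne m+1$ have covariance
$\frac2d(1+\de_{qr})$. The projection of the displacement to $\hh$ thus has
covariance $\frac2d$ times the identity.

For a run $\xi$ of $L$ steps, let $R(\xi)$ be $1$ plus $L^{-1/2}$ times the
diameter of the set of states it visits. Under $\bP$, each moment of $R$ is
bounded uniformly in~$L$.

Let $S_t$ be the state after $t$ steps. Under $\bP_n$, the first $t$ steps contain
$t+\Sigma(S_t)$ rows. Let $\bar K_t(\al,\be)$ be the total weight of admissible
words from $\al$ to $\be$ with $t$ columns, and $K_t(\al,\be)$ the weight of those
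not ending with a~$U$. If $\xi$ is an admissible run of $t-s$ steps from $\al$
to~$\be$, then
\begin{equation}\label{e:markov}
\bP_n(S_s=\al,\text{ the next steps form }\xi)\,=\,
\frac{K_s(0,\al)\,\bP(\xi)\,\bar K_{n-t}(\be,0)}{\bar K_n(0,0)}\,.
\end{equation}
Put $\mu=\binom d2$ and $\nu=\mu+\frac{d-1}2$.

\begin{lem}[Technical lemma]\label{l:ker}
Let $\al,\be$ be dominant states, $x=\|\al-\be\|$ and $t\ge1$. Then
\begin{equation}\label{e:up}
K_t(\al,\be)\le\bar K_t(\al,\be)\le
C\,t^{-\nu}\dim\al\,\dim\be\ e^{-\ve x^2/(t+x)}.
\end{equation}
There is a constant $C_0>0$ such that, for $t$ large and $x\le t^{2/3}$,
\begin{equation}\label{e:llt}
\bar K_t(\al,\be)=C_0\,t^{-\nu}\dim\al\,\dim\be\,
\Bigl[e^{-dx^2/4t}+O\bigl(t^{-1/2}\min\{\<\al\>,\<\be\>\}\bigr)\Bigr].
\end{equation}
The same formula holds for $K_t$, with $\frac1d\dim(\be-e_{m+1})$ in place of
$\dim\be$.
\end{lem}

\begin{proof}
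Let $u=i+j$, and let $\ka$ be dominant with $\Sigma(\ka)=i-j$. Put
$\om_{i,j}(\ka)=d^{-u}W_{i,j}(0,\ka)$. This is the integral over $SU(d)$ of
$\phi^i\bar\phi^j\bar\chi_\ka$, where $\phi=\frac1d\mathrm{tr}$ and $\chi_\ka$ is
the character of~$V_\ka$. The integrand is invariant under the center, and
$|\phi|<1$ off the center. At a matrix with small eigenangles $y\in\hh$,
\[
\phi^i\bar\phi^j=e^{-u\|y\|^2/2d}+O\bigl(u\|y\|^3e^{-\ve u\|y\|^2}\bigr).
\]
Apply Weyl's integration and character formulas. One Weyl denominator cancels, and
the other is a constant times $\De(y)(1+O(\|y\|^2))$. Since $|\chi_\ka|\le\dim\ka$,
all errors are $O(u^{-\nu-1/2}\dim\ka)$. The main term is a multiple of the
Fourier transform of $\De(y)e^{-u\|y\|^2/2d}$ at $\ka+\rho$. As $\De$ is harmonic,
this is a constant times $u^{-\nu}\De(\ka+\rho)e^{-d\|\ka+\rho\|^2/2u}$. Hence
\begin{equation}\label{e:om}
\om_{i,j}(\ka)=2^\nu C_0\,u^{-\nu}\dim\ka\,
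\bigl[e^{-d\|\ka\|^2/2u}+O(u^{-1/2})\bigr].
\end{equation}

The numbers $\om_{i,j}(\ka)\dim\ka$ form a probability distribution on
$\{\|\ka\|\le u\}$. For $0<s\le1$, the mean of $\chi_\ka(e^{s\rho})/\dim\ka$ under
it is $\phi(e^{s\rho})^u\le e^{Cus^2}$. On the other hand,
\[
\chi_\ka(e^{s\rho})=\prod_{q<r}
\frac{\sinh\frac s2(\ka_q-\ka_r+r-q)}{\sinh\frac s2(r-q)}
\,\ge\,\ve\,e^{\ve s\|\ka\|}\dim\ka .
\]
By Markov's inequality, $\|\ka\|\ge y$ has probability at most $Ce^{-\ve y^2/u}$.

Now split the $u$ tensor factors into two nearly equal groups. If $V_\ka$ occurs
in $V_{\ka_1}\otimes V_{\ka_2}$, then one of the two weights, say $\ka_1$, has
norm at least $\|\ka\|/2$. Bound the factor of $\ka_2$ by $Cu^{-\nu}\dim\ka_2$,
using~\eqref{e:om}. The sum of $\dim\ka_2$, weighted by the multiplicity of
$V_\ka$ in $V_{\ka_1}\otimes V_{\ka_2}$, equals $\dim\ka\,\dim\ka_1$. The tail
bound for $\ka_1$ then gives
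\begin{equation}\label{e:om2}
\om_{i,j}(\ka)\le C\,u^{-\nu}\dim\ka\ e^{-\ve\|\ka\|^2/u}.
\end{equation}

Finally, write $V_\be\otimes V_\al^*=\bigoplus c_\ka V_\ka$. By
Lemma~\ref{l:count}, $\bar K_t(\al,\be)=\sum c_\ka\,\om_{i,t}(\ka)$, where
$t\le u=2t+O(x)$. We have $\sum c_\ka\dim\ka=\dim\al\,\dim\be$. If $c_\ka>0$, then
$\be-\al$ is a weight of $V_\ka$, and $x\le\|\ka\|\le\|\al\|+\|\be\|$. Thus
\eqref{e:om2} gives \eqref{e:up}, and \eqref{e:om} gives~\eqref{e:llt}. For $K_t$,
use the second part of Lemma~\ref{l:count}.
\end{proof}

The exponential in \eqref{e:up} is $O(\<x/\sqrt t\,\>^{-A})$, and
$\bar K_n(0,0)\sim C_0n^{-\nu}$. Summing \eqref{e:markov} with $\xi$ empty, we
obtain for $0<t<n$ and $x\ge0$:
\begin{equation}\label{e:tail}
\bP_n\bigl(\|S_t\|\ge x\bigr)\le Ce^{-\ve x^2/(T_t+x)},\qquad
\bP_n\bigl(g_r(S_t)\le x\bigr)\le C\<x\>^3\,T_t^{-3/2}.
\end{equation}

\subsection{The length of an arc}
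In this subsection the steps are independent. We fix one of the two readings, of
positive rank, and list the steps in the order in which they are read.

\begin{lem}\label{l:apriori}
Let $\xi$ be a run of $L$ steps, and let $R=R(\xi)$.
\begin{enumerate}
\item[(a)] Let $Y$ be the number of openers in the first step which are unmatched
in~$\xi$. Then $\eE[YR^A]=O(L^{-1/2})$. The same holds for closers in the last
step.
\item[(b)] Append $\xi$ to a fixed bracket word with a distinguished opener. Let
$\mathcal A$ be the event that this opener is matched with the column of the last
step. Then $\eE[\one_{\mathcal A}R^A]=O(L^{-1})$, uniformly in the fixed word.
\end{enumerate}
\end{lem}

\begin{proof}
(a) In a run $\xi'$ of $2L$ steps, consider the runs of length $L$ which start at
steps $1,\ldots,L$. The openers they count are distinct, and all are unmatched in
the first half of~$\xi'$. By Lemma~\ref{l:min} there are $O(R(\xi')\sqrt L)$ of
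them. Hence $L\,\eE[YR^A]\le C\sqrt L\,\eE[R(\xi')^{A+1}]$. Closers are treated in
the same way.

(b) Cut $\xi$ into nearly equal parts $\xi_1,\xi_2,\xi_3$. Since
$R^A\le C\sum_sR(\xi_s)^A$, it suffices to treat one weight $R(\xi_s)^A$. Choose
$s'\in\{1,2\}$ different from~$s$. There is a step $M'$ whose reading is that of
$M$ with $\Upsilon$ appended. Condition on the set of places in $\xi_{s'}$ where
the step is $M$ or~$M'$, and on all other steps.

What remains is a sequence of, say, $L'$ independent identically distributed bits.
By Lemma~\ref{l:anti}, the outcomes in $\mathcal A$ form an antichain. By the LYM
inequality, their probability is at most the largest atom of a binomial
distribution, which is $O(\<L'\>^{-1/2})$. The mean of this bound is
$O(L^{-1/2})$. Moreover, $\mathcal A$ requires the last column to be a closer
which is unmatched in~$\xi_3$. By~(a), this gives a second factor $O(L^{-1/2})$.
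\end{proof}

Call two runs \emph{equivalent} if they have the same displacement and the same
minimum of each gap, and if replacing one by the other inside any word preserves
$\Phi(s,t)$ for every interval $[s,t]$ containing the run. Such a replacement
preserves admissibility. By~\eqref{e:mixed}, it also preserves the arcs which pass
over the run.

\begin{lem}\label{l:couple}
For every $\eta>0$ there is $\de>0$ with the following property. If $L$ is large
and $|L'-L|\le\de L$, then runs of $L$ and of $L'$ steps can be coupled so that
they are equivalent with probability at least $1-\eta$.
\end{lem}

\begin{proof}
Split each run into an initial \emph{window} and a \emph{buffer} of
$\lfloor(1-\ve_1)L\rfloor$ steps. We use the same buffer in both runs, and measure
the gaps relative to its start. Suppose that for some $y>0$ the following hold.
\begin{enumerate}
\item At some moment $u$ of the buffer, every gap is below $-(d^2+1)y$ and within
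$y$ of its minimum over the buffer up to~$u$.
\item In both windows, all gaps stay above $-y$.
\item The two windows have the same displacement.
\end{enumerate}
Take an array with a time in the window. Move to $u$ all its times which lie
between the start of the window and~$u$. The result is again an array. At least
one term of the sum drops by $d^2y$, and fewer than $d^2$ terms rise, each by at
most~$y$. So optimal arrays avoid the window. The minima of the gaps are attained
in the buffer as well. By~(3), the two runs are equivalent.

For Brownian motion in $\hh$, consider the event that (1) holds strictly at time
$u$, with $y=\sqrt u$. Its probability is positive and does not depend on~$u$. By
Blumenthal's zero-one law, it almost surely occurs for infinitely many $u=2^{-s}$.
Donsker's theorem now gives $\ve_2>0$, depending only on~$\eta$, such that with
probability at least $1-\eta/3$, condition (1) holds within the first $L/2$ steps
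of the buffer for some $y\ge\ve_2\sqrt L$.

Next choose $\ve_1<\frac12$ so small that, for $\de\le\ve_1$, condition (2) with
$y=\ve_2\sqrt L$ fails with probability at most $\eta/3$. The walk is aperiodic,
because the step $M$ has displacement zero. By the local central limit theorem,
if $\de/\ve_1$ is small, the displacements of the windows are within $\eta/3$ in
total variation. We couple the windows accordingly.
\end{proof}

In a run of $\ell+1$ steps, let $\mathcal L_\ell$ be the event that an arc joins
the first step to the last. Put $\pi(\ell)=\bP(\mathcal L_\ell)$.

\begin{prop}\label{p:arc}
We have $\eE[\one_{\mathcal L_\ell}R^A]=O(\<\ell\>^{-3/2})$. For the upper
reading, $\sum_\ell\pi(\ell)=m/d$ and $\pi(\ell)\sim w_m\,\ell^{-3/2}$. For the
lower reading, $\sum_\ell\pi(\ell)=p/d$ and $\pi(\ell)\sim w_{p-1}\,\ell^{-3/2}$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{l:apriori}(a) to the first third of the run, and
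Lemma~\ref{l:apriori}(b) to the last third. This gives the first claim. It also
shows that $\mathcal L_\ell$ has probability $O(\ell^{-3/2})$ conditionally on the
middle third. Apply Lemma~\ref{l:couple} to the middle third. We get that for
every $\eta>0$ there is $\de>0$ with
\begin{equation}\label{e:slow}
|\pi(\ell')-\pi(\ell)|\le\eta\,\ell^{-3/2}\qquad
\text{for $\ell$ large and }|\ell'-\ell|\le\de\ell .
\end{equation}

By Lemma~\ref{l:apriori}(a), in a two-sided infinite sequence of steps every closer
is almost surely matched. So $\sum\pi(\ell)$ is the probability that the column of
a step is a closer, which is $m/d$ or $p/d$. Also,
$\Psi(L)=\sum_\ell\min\{\ell,L\}\,\pi(\ell)$ is the expected number of unmatched
closers in a run of $L$ steps. Lemma~\ref{l:min}, Donsker's theorem and the moment
bounds on $R$ give $\Psi(L)\sim4w\sqrt L$, where $w$ is $w_m$ or~$w_{p-1}$.
Therefore, for $s=\lfloor\de L\rfloor$,
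\[
\sum_{|\ell-L|<s}\frac{s-|\ell-L|}{s^2}\,\pi(\ell)
=\frac{2\Psi(L)-\Psi(L-s)-\Psi(L+s)}{s^2}
=\frac{w+O(\de)+o(1)}{L^{3/2}}\,.
\]
The weights on the left sum to~$1$. By~\eqref{e:slow}, $L^{3/2}\pi(L)\to w$.
\end{proof}

\section{Analysis near the anti-diagonal}\label{s:wall}

\subsection{Proof of Theorem~\ref{t:wall}}
Here $\theta\asymp\sqrt N$. We treat each class of Lemma~\ref{l:class} separately,
using Lemma~\ref{l:model} with the corresponding~$p$. A point of the class in
column $j$ has its row in step $j\mp\ell$ for some $\ell\ge0$. The upper sign
refers to upper arcs and the lower sign to lower arcs. For corners, $\ell=0$ and
step $j$ ends with~$M$. In that case we put $\pi(0)=1/d$, and $\pi(\ell)=0$ for
$\ell>0$.

If row $i$ is not within $N/2$ steps of step $j$, then $\|S_t\|\ge\ve N$ for one
of $t=j\pm\lfloor N/2\rfloor$. By~\eqref{e:tail} this has probability
$O(e^{-\ve N})$. So we may assume that $\ell\le N/2$.

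Fix the run $\xi$ of $\ell+1$ steps between the row and the column. Let $\al$ be
its initial state. Put $R=R(\xi)$ and
\[
\epsilon_\ell=N^{-1/3}+\sqrt{\<\ell\>/N}.
\]
We claim that the probability of seeing $\al$ and $\xi$ at this place is
\begin{equation}\label{e:local}
\bP(\xi)\ \theta^{1-d}\,\Bigl[\varphi(\al/\theta)
+O\bigl(\epsilon_\ell\,R^{A'}\<\al/\theta\>^{-A}\bigr)\Bigr],
\end{equation}
where $\varphi(x)=C_1\De(x)^2e^{-d^2\|x\|^2/2}$ for dominant~$x$, and
$\varphi(x)=0$ otherwise.

To see this, substitute \eqref{e:llt} in~\eqref{e:markov}. The resulting error in
the bracket is $O(N^{-1/2})$ times fixed powers of $R$ and $\<\al/\theta\>$. By
\eqref{e:up} it is also $O(R^{A'}\<\al/\theta\>^{-A})$, and this covers the states
outside the range of~\eqref{e:llt}. A weighted geometric mean of the two bounds
accounts for the term~$N^{-1/3}$. Next replace the final state of $\xi$ by~$\al$,
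the times $s,t$ by~$j$, and the dimensions by $\De(\al)/\De(\rho)$. This changes
the rescaled arguments by $O(R\sqrt{\<\ell\>/N})$. Finally, if $\xi$ is not
admissible from $\al$, then some gap of $\al$ is less than $CR\sqrt{\<\ell\>}$. In
that case $\varphi(\al/\theta)$ is itself within the error term. This
proves~\eqref{e:local}.

Given $\xi$, the row of our point is row $i$ for exactly one value $x$ of
$-\Sigma(\al)$, and
\[
x=h\mp\ell+O\bigl(R\sqrt{\<\ell\>}\,\bigr).
\]
The states with $-\Sigma(\al)=x$ form a translate of a fixed lattice of rank
$d-2$. Moreover, $-\Sigma(\al)$ is $d$ times coordinate $m+1$ of the projection of
$\al$ to~$\hh$. The function $\varphi$ is proportional to the density of $X/d$, and
it is Lipschitz with a rapidly decreasing gradient. Hence the sum of
$\theta^{1-d}\varphi(\al/\theta)$ over these states is a Riemann sum, equal to
\[
C_2\,\theta^{-1}f_p(x/\theta)+O\bigl(\theta^{-2}\<x/\theta\>^{-2}\bigr).
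\]
Taking $\xi$ empty and summing over all $x$ shows that $C_2=1$.

Now sum over $\xi$, using the first claim of Proposition~\ref{p:arc}. The
contribution of a given $\ell$ is
\[
\theta^{-1}\pi(\ell)\,f_p(z\mp\ell/\theta)
+O\bigl(\theta^{-1}\epsilon_\ell\,\<\ell\>^{-3/2}\<z\mp\ell/\theta\>^{-2}\bigr).
\]
Let $H=\theta+|h|=\theta\<z\>$, so that $H=o(N)$. The errors with $\ell\le H/2$
sum to $O(\theta^{-1}N^{-1/3}\<z\>^{-2})$. Those with $\ell>H/2$ sum to
$O\bigl(H^{-3/2}(N^{-1/3}+\sqrt{H/N})\bigr)$. Adding the main terms with
$\ell>N/2$ costs $O(N^{-3/2})$. All three quantities are $o(H^{-3/2})$. The class
therefore contributes
\begin{equation}\label{e:conv}
\frac{f_p(z)}\theta\sum_\ell\pi(\ell)
+\frac1\theta\sum_\ell\pi(\ell)\bigl[f_p(z\mp\ell/\theta)-f_p(z)\bigr]
+o(H^{-3/2}).
\end{equation}

Fix a small $\eta>0$. In the second sum, the terms with $\ell\le\eta\theta$ give
$O(\sqrt\eta\,\theta^{-1/2}\<z\>^{-2})$, by the bound on~$f_p'$. Consider the
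function $u^{-3/2}[f_p(z\mp u)-f_p(z)]$. Splitting at $u=\<z\>/2$, we see that its
$L^1$ norm on $(0,\infty)$ is $O(\<z\>^{-3/2})$. Its total variation on
$[\eta,\infty)$ has the same order, with a constant depending on~$\eta$. Since
$\pi(\ell)\sim w\ell^{-3/2}$, the terms with $\ell>\eta\theta$ form a Riemann sum.
Letting $\eta\to0$, we find that the second term of \eqref{e:conv} is
\[
\frac{w}{\theta^{3/2}}\int_0^\infty\frac{f_p(z\mp u)-f_p(z)}{u^{3/2}}\,du
+o(H^{-3/2}).
\]

It remains to add up the classes. Lower arcs have $p=a$, total mass $a/d$ and
$w=w_{a-1}$. Each class of corners has mass $1/d$ and no second term. Upper arcs
have $p=a+b$, mass $(c-1)/d$ and $w=w_{c-1}$. The sum is the stated formula. \qed

\subsection{Proof of Corollary~\ref{c:phase}}
As $z\to+\infty$, we have $F(z)=O(e^{-\ve z^2})$ and $G(z)\sim w_{c-1}z^{-3/2}$.
Therefore
\begin{equation}\label{e:inter}
\rQ_n(j,k)\sim w_{c-1}\,h^{-3/2}\qquad
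\text{if \ $h=o(N)$ and $h/\sqrt{N\log N}\to+\infty$.}
\end{equation}
This gives~(1). If $\tau\ne1\oplus J_d$, then $F$ involves some $f_p$ with
$1<p<d$. Such an $f_p$ is positive everywhere, which gives~(2).

If $\tau=1\oplus J_d$, then $F=f_1$, which is positive exactly on $(-\infty,0)$.
Hence the continuous function $G$ is positive on $[0,\infty)$. The dominant
vectors of $\hh$ with last coordinate $z<0$ form a simplex of dimension $d-2$ and
size proportional to~$|z|$. Since $\De^2$ has degree $d(d-1)$, we get
$f_1(z)\asymp|z|^{d^2-2}$ as $z\to0^-$. Comparing the two terms gives~(3). \qed

\subsection{Proof of Theorem~\ref{t:exp}}
Take $p=1$. No point lies in~$B_1$. So a point in row $i$ and column $j$ forces the
first $j$ steps to contain at least $i$ rows, that is, $\Sigma(S_j)\ge|h|$. Now
apply~\eqref{e:tail}, noting that $T\le N+|h|$. \qed

\section{Analysis away from the anti-diagonal}\label{s:far}

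Throughout this section $p=a+b$ and $m=c-1\ge1$. Let $q_n(i,j)$ be the probability
under $\bP_n$ that an upper arc joins row $i$ to column~$j$.

\begin{prop}\label{p:psi}
Let $i\to\infty$, $j/i\to y\in(1,\infty]$ and $(n-j)/i\to y'\in(0,\infty]$. Then
$T^{3/2}q_n(i,j)$ tends to a finite positive limit $\psi(y,y')$, which depends
only on $y$ and~$y'$.
\end{prop}

The infinite values correspond to an end of the anti-diagonal ($y'=\infty$), to the
northeast corner ($y=\infty$), and to a side of the square (both).

\subsection{Proof of Proposition~\ref{p:psi}}
The proof consists of four lemmas. Fix $\ve_0$ with
$0<10\ve_0<\min\{1,y-1,y'\}$, and let $L=\lfloor\ve_0i\rfloor$. Constants may now
depend on~$\ve_0$. Note that $T\asymp\min\{j,n-j\}\ge\ve i$.

Let $j\le j'\le j+L$. Cut the word after steps $i-L$, $i+L$, $j-3L$ and~$j'$, and
denote the states at the cuts by $\al,\be,\be',\al'$. The five parts are the
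\emph{prefix}, the \emph{first zone}~$\xi$, the \emph{middle}~$\zeta$, the
\emph{second zone}~$\xi'$, and the \emph{suffix}. We regard $\be$ as part of the
data of~$\zeta$. Put
\[
R=R(\xi)R(\xi'),\qquad Z=R\,\<\be/\sqrt i\,\>.
\]

Consider the moment $s$ just after one of the rows $i,\ldots,i+L/2$. The number of
upper arcs open at this moment is $\Phi(s,s)=\ga_1+\ldots+\ga_m$, where $\ga$ is
the current state. We have
\begin{equation}\label{e:open}
\Phi(s,s)\le CZ\sqrt i .
\end{equation}
This is clear if the row lies in the first zone. Otherwise $\|\al\|$ or $\|\be\|$
is at least $\ve i$, so $Z\ge\ve\sqrt i$, and there are at most $2i$ open arcs in
any case.

Suppose that this row is matched with a column which ends at the moment~$t$. By
\eqref{e:mixed} and $\Phi(0,\cdot)=0$, the function $\Phi(s,\cdot)$ drops at that
column. So an optimal array in $[s,t]$ has $u_{m,m}=t$. Since all gaps are
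nonnegative,
\begin{equation}\label{e:gap}
g_m\le\Phi(s,s)\quad\text{at the moment }t.
\end{equation}
Thus every arc from one of these rows to the second zone implies the event
\[
\CE=\bigl\{g_m(\be')\le C_3Z\sqrt i\,\bigr\},
\]
where $C_3$ is a suitable constant.

\begin{lem}[Domination]\label{l:dom}
For every $A$ there is a measure $\bM$ on middles such that, on~$\CE$,
\[
\bP_n(\xi,\zeta,\xi')\le C\,R^{A'}\,\bP(\xi)\,\bM(\zeta)\,\bP(\xi'),
\]
and the middles starting at $\be$ have $\bM$-mass
$O\bigl((i/T)^{3/2}\,i^{-(d-1)/2}\<\be/\sqrt i\,\>^{-A}\bigr)$. In particular,
$\eE_n[\one_\CE Z^A]=O((i/T)^{3/2})$ for every~$A$.
\end{lem}

\begin{proof}
For an admissible triple, the probability is $\Omega\,\bP(\xi)\bP(\zeta)\bP(\xi')$,
where
\[
\Omega=K_{i-L}(0,\al)\,\bar K_{n-j'}(\al',0)\big/\bar K_n(0,0).
\]
Every dominant $\ga$ satisfies $\dim\ga\le C\<g_m(\ga)\>\<\ga\>^{\mu-1}$.
On~$\CE$, both $g_m(\be')$ and $g_m(\al')$ are $O(Z\sqrt i)$. So \eqref{e:up}
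gives $\Omega\le CR^{A'}\widehat\Omega$, where
\[
\widehat\Omega=\Bigl(\frac n{i(n-j)}\Bigr)^{\!\nu}
i^{\frac{\mu+1}2}\bigl(\sqrt i+\|\be'\|\bigr)^{\mu-1}
\Bigl\<\frac\be{\sqrt i}\Bigr\>^{\!-A}
\Bigl\<\frac{g_m(\be')}{\sqrt i}\Bigr\>^{\!-A}
\Bigl\<\frac{\be'}{\sqrt{n-j}}\Bigr\>^{\!-A}.
\]
Put $\bM(\zeta)=\widehat\Omega\,\bP(\zeta)$ for admissible~$\zeta$. The mass of the
middles from $\be$ to $\be'$ is $\widehat\Omega\,K_{j-i-4L}(\be,\be')$, and
$j-i-4L\asymp j$. By \eqref{e:up} this mass is at most
\[
C\,(iT)^{-\nu}\,i^{\mu+1}\,T^{\mu-1}
\Bigl[\Bigl\<\frac\be{\sqrt i}\Bigr\>\Bigl\<\frac{g_m(\be')}{\sqrt i}\Bigr\>
\Bigl\<\frac{\be'}{\sqrt T}\Bigr\>\Bigr]^{-A''},
\]
where $A''\to\infty$ with~$A$. Sum over $\be'$, using its gaps as coordinates. This
gives a factor $O(i^{1/2}T^{(d-2)/2})$, and the claim follows from
$\nu=\mu+\frac{d-1}2$.
\end{proof}

\begin{lem}[Regularity]\label{l:reg}
For large $i$ we have $q_n(i,j)=O(T^{-3/2})$. This remains true if the event is
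counted with weight~$Z$. For every $\eta>0$ there is $\de>0$ such that, for
large~$i$,
\[
|q_n(i_1,j_1)-q_n(i,j)|\le\eta\,T^{-3/2}\qquad
\text{whenever \ }0\le i_1-i,\ j_1-j\le\de i .
\]
\end{lem}

\begin{proof}
Take $j'=j$. If row $i$ does not lie in a step $u$ with $|u-i|\le L/2$, then
$Z\ge\ve\sqrt i$. By Lemma~\ref{l:dom} and Markov's inequality, such arcs
contribute $o(T^{-3/2})$. We bound the others by the product measure of
Lemma~\ref{l:dom}, with the weight~$R^{A'}$. There are three factors.

First, condition on everything except the last $L$ steps of~$\xi'$. Then
Lemma~\ref{l:apriori}(b) gives a factor $O(i^{-1})$.

Second, row $i$ must be an opener which is unmatched in~$\xi$. By
Lemma~\ref{l:apriori}(a), the weighted expected number of such openers in step $u$
is $O(i^{-1/2})$.

Third, given $\xi$, a particular opener in step $u$ is row $i$ for exactly one
value of $\Sigma(\be)$. This value is $i-u+O(R(\xi)\sqrt i)$, so it has $\bM$-mass
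\[
O\Bigl((i/T)^{3/2}\,i^{-1/2}\,R(\xi)^2\,\bigl\<(i-u)/\sqrt i\,\bigr\>^{-2}\Bigr).
\]
Multiplying and summing over $u$, we get $O(T^{-3/2})$. An extra weight $Z$ only
changes $A$ and~$A'$. Let $\xi''$ be the second zone without its last $L$ steps.
The same argument gives the bound $O(R(\xi'')^{A'}T^{-3/2})$ conditionally
on~$\xi''$.

For $q_n(i_1,j_1)$, shift the first three cuts by $i_1-i$, and put the last one
at~$j_1$. The first zone and the middle keep their lengths. The condition on
$(\xi,\zeta)$ for an opener to be the required row is unchanged. Only the lengths
of the prefix, the suffix and $\xi''$ change, each by a factor $1+O(\de)$.

Fix $\eta_1>0$ and let $\de$ be small. By Lemma~\ref{l:ker}, the change of the
prefix and the suffix alters $\Omega$ by at most $\eta_1R^{A'}\widehat\Omega$
on~$\CE$. Here we use \eqref{e:llt} for bounded rescaled states, and \eqref{e:up}
for the others. By the bound above, this costs $O(\eta_1T^{-3/2})$.

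To change the length of $\xi''$, use the coupling of Lemma~\ref{l:couple}. When
the two runs are equivalent, the arc, the admissibility and the weight $\Omega$
are the same for both. They fail to be equivalent with probability at
most~$\eta_1$. By the conditional bound and the Cauchy--Schwarz inequality, this
costs $O(\sqrt{\eta_1}\,T^{-3/2})$.
\end{proof}

\begin{lem}[Averages]\label{l:avg}
Fix $0<\de<\ve_0/2$. Let $\Xi$ be the number of upper arcs from rows in
$(i,i+\de i]$ to columns in $(j,j+\de i]$. Then $T^{3/2}i^{-2}\,\eE_n[\Xi]$ tends
to a limit which depends only on $y$, $y'$ and~$\de$.
\end{lem}

\begin{proof}
Take $j'=j+L$. We have $\Xi=0$ outside~$\CE$, and $\Xi\le CZ\sqrt i$ by the
argument for~\eqref{e:open}. Fix a large~$H$. Let $\chi\in[0,1]$ be a continuous
function of $Z+g_m(\be')/\sqrt i$, equal to $1$ up to $H$ and to $0$ beyond~$2H$.
By Lemma~\ref{l:dom}, inserting the factor $\chi$ changes our quantity by
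$O(1/H)$. So it suffices to prove convergence of the integral of $\Xi/\sqrt i$
against
\[
\bP_n^*=(T/i)^{3/2}\,\chi\,\bP_n .
\]
By~\eqref{e:tail}, this measure has bounded mass.

Rescale time by $i$ and space by~$\sqrt i$. On the support of $\chi$, rows $i$ and
$i+\de i$ occur at rescaled times $1+o(1)$ and $1+\de+o(1)$. By \eqref{e:mixed},
$\Xi$ is an alternating sum of four values of~$\Phi$. By \eqref{e:open}, each of
them is less than $H'\sqrt i$, for a constant~$H'$.

\emph{First case: $y<\infty$.} Then $T\asymp i$. Apply \eqref{e:markov} to the
steps between $i-L$ and $j+L$. By Lemma~\ref{l:ker}, the kernels contribute
$i^{-(d-1)/2}$ times a function of the two rescaled endpoints. This function
converges locally uniformly to the weight of Subsection~\ref{ss:lim}, for a bridge
of duration $y+y'$ and variance~$2/d$. If $y'=\infty$, the second Gaussian factor
is absent. By \eqref{e:up}, the function is bounded by
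$C\<\al/\sqrt i\,\>^{-A}$ times a power of the $R$ of the run. Donsker's theorem
now gives weak convergence of the rescaled path. Since $\Phi_m$ is continuous in
the path and the endpoints, the integral converges.

\emph{Second case: $y=\infty$.} Fix $Y\ge2$, and consider the two pieces of the
path over $[i-L,\,Yi]$ and $[j-Yi,\,j+L]$. Let their endpoints be $\al,\ga$ and
$\ga',\al'$. Their joint law has weight $\Omega\,K_{j-2Yi}(\ga,\ga')$ with respect
to independent admissible steps. Apply the estimates in the proof of
Lemma~\ref{l:dom}, with the pieces as zones. They show that, up to arbitrarily
small $\bP_n^*$-mass, we may assume the following: $\|\ga\|$, $g_m(\ga')$ and the
diameters of the pieces are $O(\sqrt i)$, $\|\ga'\|=O(\sqrt T)$, and all gaps of
the four endpoints tend to infinity. Then $\|\ga\|=o(\sqrt j)$, so \eqref{e:llt}
applies to all three kernels. The weight is asymptotic to a constant times
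\[
\Bigl[i^{-\nu}\De(\al)\De(\ga)\,e^{-d\|\al\|^2/4(i-L)}\Bigr]\cdot
\Bigl[T^{-\nu}\De(\ga')\De(\al')\,e^{-d\|\al'\|^2/4T_{j+L}}\Bigr].
\]

By Donsker's theorem, the law of the rescaled gaps of the pieces under $\bP_n^*$
converges weakly to $\chi$ times a product measure. Up to constant factors, it is
as follows. The first piece is a traceless Dyson Brownian motion. If $y'<\infty$,
so is the second piece, read backwards. If $y'=\infty$, all gaps of the second
piece except $g_m$ have order $\sqrt T$, and become infinite in the limit. Summing
over them turns the second bracket into a constant times
$T^{-3/2}g_m(\ga')\,g_m(\al')$. Thus $g_m$, read backwards, becomes a
three-dimensional Bessel process with initial measure $r^2dr$. In all cases the
limit measure is finite, and its mass does not depend on~$Y$. As $Y\to\infty$, all
rescaled gaps of $\ga$ and $\ga'$ tend to infinity in measure.

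Let $\rho_*$ be the state with all gaps equal to $\lceil H'\sqrt i\,\rceil$. Given
the two pieces, the probability that no gap falls below this value between them is
\begin{equation}\label{e:ratio}
\frac{K_{j-2Yi}(\ga-\rho_*,\,\ga'-\rho_*)}{K_{j-2Yi}(\ga,\ga')}\,=\,
\frac{\De(\ga-\rho_*)\,\De(\ga'-\rho_*)}{\De(\ga)\,\De(\ga')}+o(1),
\end{equation}
provided that $\ga-\rho_*$ and $\ga'-\rho_*$ are dominant. Hence the limiting
$\bP_n^*$-mass of the complementary event tends to $0$ as $Y\to\infty$.

When no gap falls below this value, the four optimal arrays use only times in the
two pieces. The minima over such arrays are bounded continuous functions of the
rescaled gaps of the pieces. This includes infinite gaps, since truncating the
gaps at $H'$ does not change the minima. Their integrals converge for each~$Y$,
and letting $Y\to\infty$ completes the proof.
\end{proof}

By Lemma~\ref{l:reg}, for small $\de$ the quantity $T^{3/2}q_n(i,j)$ is within
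$\eta+o(1)$ of $T^{3/2}(\de i)^{-2}\eE_n[\Xi]$. So Lemma~\ref{l:avg} shows that
the finite limit $\psi(y,y')$ exists.

\begin{lem}[Positivity]
We have $\psi(y,y')>0$ for all $y$ and $y'$.
\end{lem}

\begin{proof}
Let $s$ be the moment just after row~$i$, and let $t,t'$ be the ends of steps $j$
and $j+L$. There are $\Phi(s,t)-\Phi(s,t')$ arcs from rows up to $i$ to columns in
$(j,j+L]$. In an optimal array in $[s,t]$, move $u_{m,m}$ to~$t'$. This shows that
the number of these arcs is at least $\min_{[s,t]}g_m-g_m(S_{j+L})$.

Consider the event that $g_m\ge2\sqrt i$ between steps $i-L$ and $j$, while
$g_m(S_{j+L})\le\sqrt i$. For large $H$, its $\bP_n^*$-mass is bounded away from
zero. This follows from the description of the limit measures above, together with
\eqref{e:ratio} when $y=\infty$. Therefore
\[
\sum_{i_1\le i}\ \sum_{j<j_1\le j+L}q_n(i_1,j_1)\,\ge\,\ve\,i^2\,T^{-3/2}.
\]
Each term is $O(T^{-3/2})$. For large $i_1$ this is Lemma~\ref{l:reg}, whose
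constants depend only on~$\ve_0$. For bounded $i_1$ it follows from \eqref{e:gap}
and~\eqref{e:tail}. So some term with $i_1\asymp i$ is at least $\ve T^{-3/2}$.
Passing to a subsequence, we get $\psi(y_1,y_1')>0$ for some pair which has the
same infinite coordinates as $(y,y')$.

Next, suppose that $\psi(y,y')>0$, and fix $x>0$. Replace $(i,j,n)$ by
$(i+u,j+u,n+u)$, where $i+u\sim xi$. Take $\ve_0$ small in terms of~$x$, and
compare the same triples $(\xi,\zeta,\xi')$. Only the factor
$K_{i-L}(0,\al)/\bar K_n(0,0)$ changes. By Lemma~\ref{l:reg}, for large $H$ the
triples with $Z\le H$ carry at least half of $q_n(i,j)$. For these triples, the
factor changes by a bounded ratio, by~\eqref{e:llt}. Hence
$\psi\bigl(1+(y-1)/x,\,y'/x\bigr)>0$.

This proves the lemma when $y$ or $y'$ is infinite. When both are finite, it shows
that positivity survives any change of the first term in the proportion
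$i:(j-i):(n-j)$. By \eqref{e:Qq} below and $\rQ_n(j,k)=\rQ_n(k,j)$, the same holds
for the last term, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{t:far}}
If the point in row $i$ and column $j$ is not outer for $B_{a+b}$, then
$\Sigma(S_j)\le-h$. In the setting of Proposition~\ref{p:psi} we have $h\ge\ve T$.
By \eqref{e:tail} and Lemma~\ref{l:model},
\begin{equation}\label{e:Qq}
\rQ_n(j,k)=q_n(i,j)+O(e^{-\ve T}).
\end{equation}
Proposition~\ref{p:psi} holds along every sequence, so a diagonal argument shows
that $\psi$ is continuous on $(1,\infty]\times(0,\infty]$. Define
\[
v(x,y)=\bigl[y(1-y)\bigr]^{-3/2}\,\psi\Bigl(\frac yx,\,\frac{1-y}x\Bigr).
\]
This is the limit of $n^{3/2}\rQ_n(j,k)$ as $(i/n,j/n)\to(x,y)$. In particular,
$v(x,y)=v(1-y,1-x)$. By symmetry we may assume that $i\le n+1-j$, so that $N=i$.
Passing to subsequences, we may also assume that $h\ge\ve N$ or that $h=o(N)$.

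If $h\ge\ve N$, then $\bigl(j/i,(n-j)/i\bigr)$ stays in a compact subset of the
domain of~$\psi$. Proposition~\ref{p:psi} and \eqref{e:Qq} give
\[
\rQ_n(j,k)\,\sim\,n^{-3/2}\,v(i/n,j/n)\,\asymp\,T^{-3/2}\,\asymp\,
\bigl[h(n-h)/n\bigr]^{-3/2}.
\]
If $h=o(N)$, we have~\eqref{e:inter}. Apply \eqref{e:inter} also to sequences in
which $n$ grows so fast that $n^{3/2}\rQ_n\sim v$. This shows that
$v(x,y)\sim w_{c-1}(y-x)^{-3/2}$ as $(y-x)/\min\{x,1-y\}\to0$. The asymptotic
formula therefore holds in this case too. The two cases together give the order
of $v$ on the whole triangle.

Finally, the first case of Lemma~\ref{l:avg} identifies the integral of $v$ over a
small square $[s,s']\times[t,t']$. It is $\sqrt{2/d}$ times the expectation of
\eqref{e:mixed} for the path~$\Lambda$. By additivity and continuity, the same
holds for all rectangles in the triangle. Now let $s\to0$ and $t'\to1$. Since
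\[
0\le\Phi_m(\Lambda;x,y)\le C\min\{\|\Lambda(x)\|,\|\Lambda(y)\|\},
\]
three of the four terms vanish, and we obtain~\eqref{e:v}. This identity determines
a continuous function uniquely. \qed

\section{Fixed points}\label{s:fp}

Let $\fp(\si)$ be the number of fixed points of~$\si$, and let $\tau^{\rm r}$ be
the pattern $\tau$ written backwards.

\begin{thm}\label{t:fp}
Let $\si\in\CS_n(\tau^{\rm r})$ be uniform. If $\tau$ is $1\oplus J_d$ or
$J_d\oplus1$, then $G(0)>0$ and
\[
\eE[\fp(\si)]\,\sim\,\frac{G(0)\,\Gamma(\frac14)^2}{(2d)^{3/4}\sqrt\pi}\ n^{1/4}.
\]
For all other $\tau$ we have $F(0)>0$ and $\eE[\fp(\si)]\sim\pi F(0)\sqrt{n/2d}$.
\end{thm}

\begin{proof}
The expectation equals $\sum_j\rQ_n(j,n+1-j)$. Terms with bounded $N$ contribute
$O(1)$. For the others, apply Theorem~\ref{t:wall} with $z=0$. By the proof of
Corollary~\ref{c:phase}, we have $F(0)=0<G(0)$ in the first case and $F(0)>0$ in
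the second. It remains to note that the integrals of $[x(1-x)]^{-3/4}$ and
$[x(1-x)]^{-1/2}$ over $(0,1)$ are $\Gamma(\frac14)^2/\sqrt\pi$ and~$\pi$.
\end{proof}

For $d=3$, polar coordinates in $\hh$ give $f_2(0)=\frac{15}{16}\sqrt{3/\pi}$. The
expectation is thus asymptotic to $\frac{15}{16}\sqrt{\pi n/2}$ for \textbf{3412},
and to $\frac58\sqrt{\pi n/2}$ for \textbf{3421}.

\section{Final remarks and open problems}\label{s:fin}

\subsection{}\label{ss:hist}
For patterns of length three, results related to~\cite{MP} were obtained
independently in \cite{AM,MaP1}, and the connection with Brownian excursion was
developed in~\cite{HRS1}. For the patterns $I_b\oplus J_c$, Madras and
Pehlivan~\cite{MaP2} computed $\lim\rQ_n(j,k)^{1/n}$ below the anti-diagonal. They
note that above it this limit is $1$, by a result of~\cite{AM}.
Theorem~\ref{t:far} replaces the latter statement by an asymptotic formula.
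Hohmeier and Slivken~\cite{HS} used the bijection of~\cite{BWX} to prove
convergence to the anti-diagonal permuton for patterns in our family. The
traceless Dyson bridge entered the subject in the work of Hoffman, Rizzolo and
Slivken~\cite{HRS2}, as the weak limit for monotone patterns.

\subsection{}\label{ss:132}
For \textbf{132} we have $w_1=1/(2\sqrt\pi)$, and
$f_1(z)=\frac4{\sqrt\pi}z^2e^{-z^2}$ for $z<0$. Theorem~\ref{t:wall} then collects
in one formula all the cases of \cite[Theorem~3.6]{MP} near the anti-diagonal. By
the same theorem of Miner and Pak, the function in \eqref{e:v} is
$v(x,y)=\frac1{2\sqrt\pi}[(y-x)(1-y+x)]^{-3/2}$. For \textbf{231},
Theorem~\ref{t:fp} gives the constant $\Gamma(\frac14)/(2\sqrt\pi)$. This is the
integral of the function $z(a)$ in \cite[Theorem~3.6]{MP}. The constant stated in
Theorem~7.4 of the arXiv version of~\cite{MP} is four times as large.

\subsection{}
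Several of our tools have well-known sources. Splitting a permutation along the
board $B_p$ goes back to Babson and West~\cite{BW}, and is the basis
of~\cite{BWX}. Lemma~\ref{l:min} is a formula of the same kind as Greene's theorem
and the formulas for Pitman transforms in~\cite{BBO}. See~\cite{PRW} for the
relation of these matchings to symplectic crystals. Asymptotics of tensor
multiplicities such as \eqref{e:om} go back to Biane~\cite{Bia}. The use of
antichains to bound a point probability is the idea of Erd\H os's solution of the
Littlewood--Offord problem~\cite{Erd}.

\subsection{}
Two ranges are not covered by our asymptotic formulas. The first is that of cells
at a bounded distance from the boundary, where \cite{MP} gives the limits for
\textbf{132} along the diagonal at the corner $(n,n)$. The second is the
exponentially small side of the wall. There, as in~\cite{MP}, we prove only an
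upper bound.

\subsection{}
We do not know a closed form for $w_m$ with $m\ge2$, or for $v$ with $d\ge3$. Is
$v(x,y)$ a function of $y-x$ for any pattern other than \textbf{132}? Up to
symmetry, the non-monotone patterns of length four outside our family are
\textbf{1342}, \textbf{1324} and \textbf{2413}. Our encoding does not apply to
them, and it would be interesting to know what replaces the exponent~$3/2$.

\end{document}
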